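\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Long-Time Evolution of Quantum Lattice Gases with Dephasing and Pair Annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interacting fermions on $\Z^d$ which hop coherently, dephase, and annihilate in pairs. For all positive dephasing and annihilation rates, we prove that the density is asymptotic to $(8\pi Dt)^{-1/2}$ if $d=1$, and to $1/(Kt)$ if $d\ge3$. Here $D$ is the diffusion coefficient of one particle and $K$ is determined by the two-particle problem. No parameter is assumed to be small. The main tool is a sub-Poissonian bound on the correlation functions, which replaces the duality and the correlation inequalities of the classical theory.
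\end{abstract}

{\bf Keywords}: Lindblad equation, quantum reaction--diffusion system, two-body loss, dephasing, correlation function, law of mass action.

{\bf MSC (2020)}: 82C10, 82C22, 81S22, 60K35

\section{Introduction and Overview}
\subsection{Introduction}

Random walks on $\Z^d$ which annihilate in pairs are well understood. Their density decays like $t^{-1/2}$ for $d=1$, like $t^{-1}\log t$ for $d=2$, and like $t^{-1}$ for $d\ge3$, with known constants, see \cite{Ar,BG,TW}. In cold gases and molecular crystals, however, the reacting particles propagate as waves, see, e.g., \cite{Su,Sy}. This paper concerns an infinite system of fermions on $\Z^d$ which hop coherently with amplitude $J$ and interact with their neighbors with energy $U$. The environment acts on them in two ways. It destroys phase coherence at the {\it dephasing rate} $\kappa$, as in the Haken--Strobl model \cite{HS}, and it removes pairs of neighboring particles at the {\it loss rate} $\gamma$. The problem is to find the decay law of the density when all these parameters are fixed.

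In physics, such systems are described by hierarchies of equations for reduced density matrices, and decay laws are obtained by closing the hierarchy. A truncation at the two-particle level gives the bimolecular rate equation for excitons \cite{Su}. For $\kappa=0$ and weak losses, the closure by a time-dependent Gaussian state leads to exponents which depend on the initial state \cite{GLP,PCGL,Ro}. At finite loss rate there are simulations of short chains \cite{HG} and, recently, a diagrammatic resummation \cite{HM}. The universal long-time behavior of quantum reaction--diffusion systems is raised as an open question in \cite{HM,PCGL}. We know of no proof of a decay law at fixed rates, with or without dephasing. The hierarchy does decouple for $\gamma=U=0$, and then the motion is known to be diffusive if $\kappa>0$, see \cite{MEP}.

The closest rigorous results are classical. Those of \cite{Ar,BG} use the duality with the voter model. Van den Berg and Kesten \cite{BK1,BK2} justified the rate equation for a class of coalescing walks in transient dimensions by means of couplings and correlation inequalities. These tools are not available here. The occupation numbers do not form a Markov process, and the term of the hierarchy which describes losses has no sign. Our aim is to solve the problem for all $\kappa>0$ and $\gamma>0$, in every dimension except two.

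\subsection{The overview}

The evolution of observables is generated by
\begin{equation}\label{gen}
\cL A=i[H_0+UP,A]+\kappa\sum_x\mathcal D[N_x]A+\gamma\sum_{\langle xy\rangle}\mathcal D[a_xa_y]A,
\end{equation}
where $a_x$ are fermionic annihilation operators, $N_x=a_x^*a_x$, the last sum runs over nearest-neighbor bonds, $\mathcal D[L]A=L^*AL-\frac12(L^*LA+AL^*L)$, and
\[
H_0=J\sum_{\langle xy\rangle}(a_x^*a_y+a_y^*a_x),\qquad P=\sum_{\langle xy\rangle}N_xN_y .
\]
Throughout, $J\ne0$ and $U$ are real, $\kappa>0$ and $\gamma>0$. Initially the sites are occupied independently with probability $p\in(0,1]$. Let $\rho(t)$ be the density at time $t$. We prove that
\begin{equation}\label{laws}
\rho(t)\sim\frac1{\sqrt{8\pi Dt}}\quad(d=1),\qquad \rho(t)\sim\frac1{Kt}\quad(d\ge3),
\end{equation}
see Theorems~\ref{one} and~\ref{three}. Here
\begin{equation}\label{DK}
D=2J^2/\kappa,\qquad K=2d\gamma\pi_\infty,
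\end{equation}
and $\pi_\infty>0$ is the probability that two isolated particles, started at neighboring sites, never annihilate. For $d\ge3$ we also show that the rescaled configuration converges to a Poisson process.

The basic estimate is Theorem~\ref{dom}. It bounds the correlation functions by their diffusive averages at any earlier time, up to an arbitrarily small power of the elapsed time. Two devices which we use are familiar from classical birth-and-death hierarchies, see \cite{FKKK}. The pair mortality is made to dominate the terms of the wrong sign, and the generator is split into a part with a bounded semigroup and a remainder. We also use correctors, as in the theory of hydrodynamic limits \cite{KL}, a commutator argument of hypocoercive type \cite{V}, and the method of parity intervals \cite{MbA}.

Section~\ref{S2} contains the hierarchy and the locality estimates, and Section~\ref{S3} the sub-Poissonian bound. In Section~\ref{S4} we show that, for $d\ge3$, local averages approximately obey the law of mass action. This is used in Section~\ref{S5} to find the decay law. The case $d=1$ is treated in Section~\ref{S6}, and the remaining cases are discussed in Section~\ref{S7}.

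\section{The Basic Notions and the Model}\label{S2}
\subsection{The notions}

We write $|x|$ for the $\ell^1$-norm, and $x\sim y$ if $|x-y|=1$. A state $\omega$ on the algebra generated by the $a_x$ defines a joint law of the commuting projections $N_x$. We denote the corresponding random configuration by $\eta$ and the expectation by $\E$. The {\it correlation functions} of $\omega$ are
\begin{equation}\label{corr}
k^{(n)}(x;y)=\omega(a^*_{x_1}\cdots a^*_{x_n}a_{y_n}\cdots a_{y_1}),\qquad x,y\in(\Z^d)^n .
\end{equation}
These kernels are positive semidefinite, and antisymmetric in $x$ and in $y$. For distinct $x_i$, the number $k^{(n)}(x):=k^{(n)}(x;x)$ is the probability that all $x_i$ are occupied. We shall often use the inequality
\begin{equation}\label{CS}
|k^{(n)}(x;y)|\le\big(k^{(n)}(x)\,k^{(n)}(y)\big)^{1/2}.
\end{equation}
For kernels we set $\pair bk=\sum_{x,y}b(x;y)k(x;y)$ and $\|b\|_1=\sum_{x,y}|b(x;y)|$. A function $f$ on $\Z^d$ is identified with a diagonal kernel, and $\|\nabla f\|_1=\sum_{x\sim y}|f(x)-f(y)|$. Positive constants $c,C$ may change from line to line. They may depend on the parameters of the model and on the order $n$.

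\subsection{The model}

Set $\omega_t=\omega_0\circ e^{t\cL}$, and let $k_t^{(n)}$ be as in (\ref{corr}). Write the monomial in (\ref{corr}) as $M=M_x^*M_y$. Dephasing multiplies it by $-\kappa(n-\sum_{i,j}\delta_{x_iy_j})$. Since $a_ua_v$ commutes with $M_y$, the interaction and the loss together send $M$ to
\[
-\zeta[P,M_x^*]M_y-\bar\zeta M_x^*[M_y,P],\qquad\zeta=\gamma/2-iU .
\]
Hence, for any initial state,
\begin{equation}\label{hier}
\frac d{dt}k_t^{(n)}=\Big(\sum_{i=1}^nA_i+V_n\Big)k_t^{(n)}+B_nk_t^{(n+1)} .
\end{equation}
Here $A_i$ is the operator
\[
Ab=i[h,b]-\kappa(b-\operatorname{diag}b),\qquad h(x;y)=J\mathbf 1_{x\sim y},
\]
acting in the variables $(x_i;y_i)$. If $\mathcal E(x)$ is the number of pairs $i<j$ with $x_i\sim x_j$, then $V_n$ is the multiplication by
\[
\kappa\sum_{i\ne j}\delta_{x_iy_j}-\zeta\mathcal E(x)-\bar\zeta\mathcal E(y),
\]
and
\[
(B_nk)(x;y)=-\sum_{i=1}^n\Big(\zeta\sum_{z\sim x_i}+\bar\zeta\sum_{z\sim y_i}\Big)k(x,z;y,z).
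\]
Both $A$ and $V_n$ are symmetric with respect to $\pair\cdot\cdot$.

Unless stated otherwise, $\omega_0$ is the product state with $\omega_0(N_x)=p\in(0,1]$ which is diagonal in the occupation numbers. Then $\omega_t$ is invariant under the lattice symmetries. The density $\rho(t)=\omega_t(N_0)$ satisfies
\begin{equation}\label{loss}
\rho'(t)=-2d\gamma P_1(t),\qquad P_1(t):=k^{(2)}_t(0,e),\quad e\sim0 .
\end{equation}

\begin{proposition}\label{LR}
{\rm(i)} Let $F_1,\dots,F_j$ be products of at most $n$ operators $N_x$, with supports at mutual distances at least $R$. Then
\[
\Big|\omega_t\Big(\prod_iF_i\Big)-\prod_i\omega_t(F_i)\Big|\le Ce^{Ct-R/4}.
\]
{\rm(ii)} $\rho(t)\ge c(1+t)^{-d}$.

\noindent{\rm(iii)} Let $d=1$. There are numbers $\chi_R(t)\in[-1,1]$ such that, for $z>2R$,
\[
\Big|\omega_t\Big(\prod_{x=1}^z(1-2N_x)\Big)-\chi_R(t)(1-2p)^{z-2R}\Big|\le Ce^{Ct-R/2}.
\]
\end{proposition}
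\begin{proof}
Write $\cL=\sum_Z\cL_Z$, where $Z$ runs over sites and bonds. Terms with disjoint supports commute, and each partial sum generates a contraction semigroup. Thus, for $F_t=e^{t\cL}F$,
\[
\|\cL_ZF_t\|\le\|\cL_ZF\|+C\int_0^t\sum_{Z'\cap Z\ne\emptyset}\|\cL_{Z'}F_r\|\,dr .
\]
Iteration gives $\|\cL_ZF_t\|\le\sum_{Z'}e^{Ct-\operatorname{dist}(Z,Z')}\|\cL_{Z'}F\|$. This is the Lieb--Robinson bound, which also yields the infinite-volume dynamics, cf.\ \cite{NVZ,Po}. Suppose that $\cL_{Z'}F\ne0$ for boundedly many $Z'$ only. By Duhamel's formula, deleting terms at distance at least $R$ from these changes $F_t$ by at most $C\|F\|e^{Ct-R/2}$. This proves (i).

For (iii), only the two bonds at the ends of the interval act on the observable. Delete the two bonds inside the interval at distance $R$ from them. The three resulting pieces are independent, and the parity of the middle one is conserved.

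For (ii), consider a torus of odd side $L$. The particle number is odd with probability at least $\min(p,1/2)$, and its parity is conserved. So the density on the torus is at least $\min(p,1/2)L^{-d}$ at all times. It differs from $\rho(t)$ by at most $Ce^{Ct-cL}$. Take $L$ close to a large multiple of $1+t$.
\end{proof}

\section{The Sub-Poissonian Bound}\label{S3}
\subsection{Setting}

In this section $d\ge1$ and the initial state is arbitrary. Set
\[
G_s(x)=(1+s)^{-d/2}\big(1+|x|^2/(1+s)\big)^{-10d}.
\]
The two-particle space is spanned by the vectors $|uv\rangle=a_u^*a_v^*\Omega$, where $\Omega$ is the vacuum. On operators in this space, hopping and dephasing act by
\[
\cL_0O=i[H_0,O]+\kappa\Big(\sum_xN_xON_x-2O\Big).
\]

\subsection{The statement}

\begin{theorem}\label{dom}
For every $n\ge1$ and $\alpha>0$ there is $C$ such that, for all initial states, all $t,s\ge0$ and all $z\in(\Z^d)^n$,
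\[
k^{(n)}_{t+s}(z)\le C(1+s)^{n\alpha}\sum_x\prod_{j=1}^n\Big(\sum_{i=1}^nG_s(x_j-z_i)\Big)k^{(n)}_t(x).
\]
\end{theorem}

We test (\ref{hier}) against a slowly varying supersolution of the backward heat equation, corrected by off-diagonal terms. The resulting errors contain a gradient and a pair of nearby particles. If the particles are neighbors, the error is absorbed by the loss term. Pairs at distance two are reduced to neighbors by the next lemma.

\begin{lemma}\label{obs}
Let $u\sim w\sim v$, $u\ne v$, and $\delta\in(0,1)$. Let $\Pi_u$ be the projection onto the pairs within distance $3$ of $u$. There is a self-adjoint $O=\Pi_uO\Pi_u$ with $\|O\|\le C/\delta$ such that
\[
\kb{uv}{uv}\le\cL_0O+C\delta^{-3}\kb{uw}{uw}+C\delta\,\Pi_u .
\]
\end{lemma}
\begin{proof}
Put $\psi_0=|uw\rangle$, $\psi_1=H_0\psi_0$, and
\[
O_1=i\kb{\psi_1}{\psi_0}-i\kb{\psi_0}{\psi_1},\qquad O_2=\kb{\psi_1}{\psi_1}.
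\]
Each $N_x\psi_0$ is a multiple of $\psi_0$. Hence there are vectors $\chi_0,\chi_1$ in the range of $\Pi_u$, of norm at most $C$, such that
\begin{align*}
\cL_0O_1&=2O_2+\kb{\chi_0}{\psi_0}+\kb{\psi_0}{\chi_0},\\
\cL_0O_2&=\kappa\sum_xN_xO_2N_x+\kb{\chi_1}{\psi_1}+\kb{\psi_1}{\chi_1}.
\end{align*}
Since $N_v\psi_1=\pm J|uv\rangle$, it follows that
\begin{align*}
2O_2&\le\cL_0O_1+\delta^{-2}\kb{\psi_0}{\psi_0}+C\delta^2\Pi_u,\\
\kappa J^2\kb{uv}{uv}&\le\cL_0O_2+\delta^{-1}O_2+C\delta\Pi_u .
\end{align*}
Take $O=(O_2+O_1/2\delta)/\kappa J^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dom}]
{\it The test kernel.} Let $g(y)=(1+|y|_2^2/4Dm)^{-m}$, where $|y|_2$ is the Euclidean norm. With $\vartheta=|y|_2^2/(4Dm+|y|_2^2)$ one finds
\[
D\Delta g+\tfrac12y\cdot\nabla g+\tfrac d2g=\big((\tfrac d2+1)\vartheta-(m+1)\vartheta^2\big)g .
\]
Fix $m\ge10d$ so large that the right side is at most $\alpha g/2$. For $t'\in[t,t+s]$ put
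\[
\sigma=\sigma_0+t+s-t',\qquad\varepsilon=\sigma^{-1/2},\qquad\varphi(x)=\sigma^{\alpha-d/2}\sum_ig(\varepsilon(x-z_i)).
\]
The constant $\sigma_0$ is large and will be chosen last. Relative to $\varphi$, each derivative in $x$ costs a factor $C\varepsilon$, and each derivative in $t'$ a factor $C\varepsilon^2$. In particular, the values of $\varphi$ at nearby points are comparable.

Let $b_1=i[h,\varphi]/\kappa$. The diagonal of $i[h,b_1]$ is $D\Delta\varphi$, now with the lattice Laplacian. Denote its off-diagonal part by $\kappa b_2$. The entries of $b_j$ vanish unless $|x-y|=j$, and they are $j$-th differences of $\varphi$. For $b=\varphi+b_1+b_2$ we get $Ab=D\Delta\varphi+i[h,b_2]$, and the entries of the last commutator are third differences. Therefore
\begin{equation}\label{super}
\partial_{t'}b+Ab=\psi+O(\varepsilon^3\varphi),\qquad-C\varepsilon^2\varphi\le\psi\le-\tfrac\alpha2\varepsilon^2\varphi ,
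\end{equation}
where $\psi$ is diagonal and the remainder is supported in $|x-y|\le3$.

{\it The functionals.} All correlation functions below are taken at time $t'$. Set
\[
F=\pair{b^{\otimes n}}{k^{(n)}},\qquad W=\sum_x\varphi^{\otimes n}(x)k^{(n)}(x).
\]
Then $F$ is real, and $|F-W|\le C\varepsilon W$ by (\ref{CS}). For $l\in\{n-1,n-2\}$, $l\ge0$, define a positive functional on two-particle operators by
\[
\Gamma_l(O)=\frac14\sum_{u,u'\in(\Z^d)^2}\langle u|O|u'\rangle\sum_{x\in(\Z^d)^l}\varphi^{\otimes l}(x)\,k^{(l+2)}(u,x;u',x).
\]
For $j=1,2$ put
\[
W_j=\sum_l\sum_{|u-v|=j}\varphi(u)^{n-l}\,\Gamma_l(\kb{uv}{uv}).
\]

We use the following counting rule. Consider lists of distinct sites which consist of $n$ marked sites $x$ and boundedly many further sites, each within a bounded distance of a marked one. Sum, over such lists, $\varphi^{\otimes n}(x)$ times the probability that the list is occupied. The sum is at most $CW$. It is at most $CW_j$ if in each list some marked site is at distance $j$ from another listed site. Both bounds follow by dropping the unneeded sites.

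{\it The derivative of $F$.} By (\ref{super}), the terms with $A_i$ and $\partial_{t'}b$ contribute at most $(-\frac\alpha2\varepsilon^2+C\varepsilon^3)W$. In the terms with $V_n$ and $B_n$ we expand $b^{\otimes n}$.

The part $\varphi^{\otimes n}$ gives
\[
-\gamma\sum_x\varphi^{\otimes n}(x)\Big(\mathcal E(x)k^{(n)}(x)+\sum_i\sum_{y\sim x_i}k^{(n+1)}(x,y)\Big)\le-cW_1 .
\]

In the part with a single factor $b_1$ and no $b_2$, the tuples $x$ and $y$ differ by one step of one coordinate. The terms $\delta_{x_iy_j}$ then vanish by antisymmetry. In each of the other terms, one argument of the correlation function contains a pair of neighbors, and the other contains a pair at distance $1$ or $2$. By (\ref{CS}), these terms are bounded by $C\varepsilon\,(W_1(W_1+W_2))^{1/2}$.

The rest of $b^{\otimes n}$ is $O(\varepsilon^2\varphi^{\otimes n})$. Here the terms with $\zeta$ or $\bar\zeta$ are bounded by $C\varepsilon^2(W_1W)^{1/2}$. If $x_i=y_j$ with $i\ne j$, then $|x_i-x_j|\le2$ and $|y_i-y_j|\le2$. So the terms $\delta_{x_iy_j}$ are bounded by $C\varepsilon^2(W_1+W_2)$.

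Altogether, for large $\sigma_0$,
\begin{equation}\label{dF}
\frac{dF}{dt'}\le-\frac\alpha4\varepsilon^2W-c_0W_1+C_1\varepsilon^2W_2,
\end{equation}
with $c_0>0$ and $C_1$ independent of $\sigma_0$.

{\it Removal of $W_2$.} For $|u-v|=2$ choose a common neighbor, and let $O_{uv}$ be as in Lemma~\ref{obs}. Set
\[
F_1=\sum_l\sum_{|u-v|=2}\varphi(u)^{n-l}\Gamma_l(O_{uv}).
\]
Then $|F_1|\le C_\delta W$. We differentiate by (\ref{hier}). Hopping and dephasing of the first two particles give $\Gamma_l(\cL_0O_{uv})$. Hopping of the other particles and the derivatives of $\varphi$ give at most $C_\delta\varepsilon W$. The terms $\delta_{x_iy_j}$ which involve one of the other particles vanish by antisymmetry.

In each term with $\zeta$ or $\bar\zeta$, one argument of the correlation function contains a pair of neighbors which meets the first $l+2$ sites. If $l=n-2$, we mark all these sites. If $l=n-1$, we mark all except one of the first two, chosen so that the pair contains a marked site. By the counting rule and (\ref{CS}), these terms are bounded by $C_\delta(W_1W)^{1/2}$. Thus, by Lemma~\ref{obs},
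\begin{equation}\label{dF1}
\frac{dF_1}{dt'}\ge W_2-C\delta W-C_\delta\big(W_1+(W_1W)^{1/2}+\varepsilon W\big),
\end{equation}
where $C$ does not depend on $\delta$.

Choose first $\delta$ small and then $\sigma_0$ large. By (\ref{dF}) and (\ref{dF1}), the function $F-C_1\varepsilon^2F_1$ does not increase, and it lies between $W/2$ and $2W$. Hence $W(t+s)\le4W(t)$. Since $W(t+s)\ge ck^{(n)}_{t+s}(z)$, the theorem follows.
\end{proof}

\section{The Evolution of Local Averages}\label{S4}
\subsection{Setting}

In this section and the next, $d\ge3$. Here $s$ is a large parameter, and $X\prec Y$ means that $X\le C_\alpha s^\alpha Y$ for every $\alpha>0$. Let $T_r=e^{rA}$, and let $E_{xy}$ be the matrix units. The next statement is proved in the Appendix.

\begin{lemma}\label{free}
There are symmetric probability vectors $q_r$ on $\Z^d$, $r\ge0$, with
\[
\|q_r\|_\infty\le C(1+r)^{-d/2},\quad\|\nabla q_r\|_1\le C(1+r)^{-1/2},\quad\sum_x|x|q_r(x)\le C(1+r)^{1/2},
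\]
such that the kernel $b=T_rE_{xy}$ satisfies
\begin{align}
\|b-\delta_{xy}\,q_r(\cdot-x)\|_1&\le C(1+r)^{-1/2},\label{Ta}\\
\sup_{x'}\sum_{y'}\big(|b(x';y')|+|b(y';x')|\big)&\le C(1+r)^{-d/2},\label{Tb}\\
\sum_{x',y'}(|x'-x|+|y'-y|)\,|b(x';y')|&\le C(1+r)^{1/2}.\label{Tc}
\end{align}
\end{lemma}

In particular, $T_r$ is bounded for $\|\cdot\|_1$, uniformly in $r$. It also preserves the trace. By (\ref{hier}),
\begin{equation}\label{duh}
\pair b{k^{(n)}_{t'}}=\pair{T_r^{\otimes n}b}{k^{(n)}_{t'-r}}+\int_0^r\pair{T_{r'}^{\otimes n}b}{V_nk^{(n)}_{t'-r'}+B_nk^{(n+1)}_{t'-r'}}\,dr' .
\end{equation}

\subsection{The two-particle evolution}

Let $\beta_r$ be the function $k^{(2)}_r$ for the initial state with just two particles, at neighboring sites $x$ and $x+e$. Their survival probability is $\pi_r=\frac12\sum_u\beta_r(u)$. It decreases to the limit $\pi_\infty$ which appears in (\ref{DK}). For $u,v\in(\Z^d)^2$ put
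\[
\operatorname{dist}(u,v)=\min\big(|u_1-v_1|+|u_2-v_2|,\ |u_1-v_2|+|u_2-v_1|\big).
\]

\begin{lemma}\label{two}
One has $\pi_\infty>0$. For $0\le r\le s$,
\[
\pi_r-\pi_\infty\prec(1+r)^{-1/2},\qquad\|\beta_r\|_1\prec1,\qquad\sum_{u,v}|u_1-x|\,|\beta_r(u;v)|\prec s^{1/2}.
\]
The entries with $\operatorname{dist}(u,v)>\log^2s$ contribute less than any power of $1/s$ to the last two sums. If $\log^2s\le\ell\le r^{1/2}$, then
\[
\sum_{|u_1-u_2|\le2\ell}\ \sum_v|\beta_r(u;v)|\prec\ell^dr^{-d/2}.
\]
\end{lemma}
\begin{proof}
Start the particles at arbitrary sites $y_1,y_2$. Theorem~\ref{dom} with $n=2$ gives, for $1\le\ell\le(1+r)^{1/2}$,
\begin{equation}\label{near}
\sum_{|u_1-u_2|\le3\ell}\beta_r(u)\le C_\alpha(1+r)^\alpha\ell^d\sum_zG_r(z-y_1)G_r(z-y_2).
\end{equation}
The last sum is at most $C(1+r)^{-d/2}$. The rate of killing is bounded by (\ref{near}) with $\ell=1$. This gives the bound on $\pi_r-\pi_\infty$. By dominated convergence, it also shows that the probability of survival tends to one as $|y_1-y_2|\to\infty$.

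The probability of survival up to time $r$ is the expectation of an operator in the two-particle space. These operators decrease to some $Q\ge0$, which satisfies
\[
\cL_0Q-\zeta PQ-\bar\zeta QP=0 .
\]
Suppose that $Q\psi=0$. Taking the expectation of this equation in $\psi$ gives $QN_z\psi=0$ for all $z$, and hence $QP\psi=0$. Applying the equation to $\psi$ then gives $QH_0\psi=0$. So, if $\ker Q$ contains $|uv\rangle$, it contains each basis vector obtained from it by one hop, and therefore all of them. Since $Q\ne0$, we conclude that $\pi_\infty>0$.

Next, consider $I(r)=\sum e^{2\lambda\operatorname{dist}(u,v)}|\beta_r(u;v)|^2$. Hopping is skew-adjoint in $\ell^2$ and changes the distance by at most one, so it contributes at most $C\lambda I$ to $I'$. The terms with $\zeta$ contribute a non-positive quantity. Dephasing damps each entry with nonzero distance at rate at least $\kappa$, and the other entries contribute at most $C$ to $I$. Thus $I'\le-\kappa I+C$ for small $\lambda>0$. Together with (\ref{CS}), this gives
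\[
|\beta_r(u;v)|\le C\beta_r(u)^{1/4}e^{-\lambda\operatorname{dist}(u,v)/2}.
\]
By Theorem~\ref{dom} with $n=1$, we have $\beta_r(u)\le k^{(1)}_r(u_i)\prec G_r(u_i-x)$ for $i=1,2$. These two bounds dispose of the entries with $\operatorname{dist}(u,v)>\log^2s$. For the other entries use $|\beta_r(u;v)|\le\frac12(\beta_r(u)+\beta_r(v))$, the bound on $k^{(1)}_r$, and (\ref{near}).
\end{proof}

\subsection{The statement}

Put $\theta=1/50$ and $s'=s^{1+\theta}$, and let $t\ge2s'$. Denote by $S_n$ the supremum of $|k^{(n)}_{t'}(x;y)|$ over all $x,y$ and all $t'\in[t-2s',t+s]$. Let $S_n^*$ be the same supremum restricted to the case where $x$ or $y$ contains a pair of neighbors. By (\ref{CS}),
\begin{equation}\label{star}
S_n^*\le S_n,\qquad S_n^*\le\sup_{t'\in[t-2s',t+s]}P_1(t')^{1/2}.
\end{equation}
The {\it local averages} and their moments are
\[
\varrho_t=q_s*\eta_t,\qquad M_n(z;t)=\E\prod_{i=1}^n\varrho_t(z_i).
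\]

\begin{theorem}\label{step}
There is $c>0$ such that, uniformly in $z\in(\Z^d)^n$,
\[
M_n(z;t+s)=(q_s^{\otimes n}*M_n)(z;t)-sK\sum_{i=1}^nM_{n+1}(z,z_i;t)+O(\mathrm{Err}),
\]
where
\[
\mathrm{Err}=s^{-1/2}S_n+s^{1-c}S_{n+1}+s^{2+2\theta}S_{n+2}+\sum_{j=1}^{n-1}s^{-dj/2}S_{n-j}.
\]
\end{theorem}

The proof uses three time scales. Over the short time $s^{1/4}$, a reacting pair either annihilates or separates. The equation is stated on the scale $s$. Over the longer time $s'$, all correlation functions become flat on the spatial scale $s^{1/2}$.

We call a probability vector $f$ {\it regular at $z$} if
\[
\|f\|_\infty\le Cs^{-d/2},\qquad\|\nabla f\|_1\le Cs^{-1/2},\qquad\sum_x|x-z|f(x)\le Cs^{1/2}.
\]
Examples are $q_s(\cdot-z)$ and its convolutions with $q_r$, $r\le s$. Collecting coinciding sites, we get for regular $f_i$
\begin{equation}\label{self}
0\le\E\prod_{i=1}^n\sum_xf_i(x)\eta_t(x)-\pair{\otimes_if_i}{k_t^{(n)}}\le C\sum_{j=1}^{n-1}s^{-dj/2}S_{n-j}.
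\end{equation}
Finally, set $R_n(z)=\pair{\otimes_iq_{s'}(\cdot-z_i)}{k^{(n)}_{t-s-s'}}$.

\begin{lemma}\label{flat}
Let each $b_i$ be either regular at $z_i$ or a matrix unit $E_{x_iy_i}$. Suppose that the sets $\{x_i,y_i\}$ are at mutual distances at least $\ell$, with $\ell=\infty$ if there is at most one such set. Then, for $|t'-t|\le s$,
\begin{multline*}
\Big|\pair{\otimes_ib_i}{k_{t'}^{(n)}}-R_n(z)\prod_i\operatorname{tr}b_i\Big|\\
\le C\Big(\ell^{-1/4}+s^{-\theta/2}+s'^{-1/2}\sum|x_i-z_i|\Big)S_n+Cs'S^*_{n+1},
\end{multline*}
where the sum runs over the matrix units.
\end{lemma}
\begin{proof}
Use (\ref{duh}) with $r=s'+r_0$, where $r_0=t'-t+s\le2s$. The term with $B_n$ is at most $Cs'S_{n+1}^*$.

The multiplier $V_n$ vanishes unless two of the sets $\{x_i',y_i'\}$ are within distance one. If $b_i$ is regular, the row and column sums of $T_{r'}b_i$ are at most $C(s+r')^{-d/2}$. This follows from (\ref{Tb}), the bound on $\|b_i\|_\infty$, and translation covariance. The pairs which involve such a factor therefore contribute at most $Cs^{-1/2}S_n$. By (\ref{Tb}) and (\ref{Tc}), a pair of matrix units contributes at most
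\[
CS_n\int_0^\infty\min\big((1+r')^{-3/2},(1+r')^{1/2}/\ell\big)\,dr'\le C\ell^{-1/4}S_n .
\]

Lastly, apply (\ref{Ta}) to $T_{s'}(T_{r_0}b_i)$, and use (\ref{Tc}) and the bound on $\|\nabla q_{s'}\|_1$. We find that $T_rb_i$ differs from $(\operatorname{tr}b_i)\,q_{s'}(\cdot-z_i)$ in $\|\cdot\|_1$ by at most $Cs'^{-1/2}(s^{1/2}+|x_i-z_i|)$. For regular $b_i$ the last summand is absent.
\end{proof}

\begin{lemma}\label{rep}
Let $f_i$ be regular at $z_i$, and let $t'\in[t,t+s]$. Then
\[
\gamma\sum_x\prod_{i=1}^nf_i(x_i)\sum_{e\sim0}k_{t'}^{(n+1)}(x,x_1+e)=KR_{n+1}(z,z_1)+O\big(s^{-c}S_{n+1}+s^{1+2\theta}S^*_{n+2}\big).
\]
\end{lemma}
\begin{proof}
Fix $x_1$ and $e$, start $\beta_r$ from $x_1,x_1+e$, and put
\[
\Phi(r)=\tfrac14\pair{\beta_r\otimes f_2\otimes\dots\otimes f_n}{k^{(n+1)}_{t'-r}} .
\]
By antisymmetry, the left side in the lemma is $\gamma\sum_{x_1,e}f_1(x_1)\Phi(0)$. Since $\beta_r'=(A_1+A_2+V_2)\beta_r$, these three operators cancel in $\Phi'$. We have $\|Af_i\|_1\le Cs^{-1/2}$, and the other terms of $V_{n+1}$ carry a factor $\|f_i\|_\infty$. Hence
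\[
|\Phi'(r)|\prec s^{-1/2}S_{n+1}+S^*_{n+2}.
\]
So we may replace $\Phi(0)$ by $\Phi(r)$ with $r=s^{1/4}$.

Take $\ell=s^{1/16}$. By Lemma~\ref{two}, we may discard the entries $\beta_r(u;v)$ with $|u_1-u_2|\le2\ell$ or $\operatorname{dist}(u,v)>\log^2s$. Their total weight is $\prec s^{-d/16}$. The remaining entries come in pairs which differ by the order of $v_1,v_2$ and contribute equally. In each pair we keep the entry with $|u_1-v_1|+|u_2-v_2|\le\log^2s$, and count it twice.

Now apply Lemma~\ref{flat} to $E_{u_1v_1}\otimes E_{u_2v_2}\otimes f_2\otimes\dots\otimes f_n$, with center $z_1$ for both units. The main terms add up to
\[
\tfrac12\sum_{|u_1-u_2|>2\ell}\beta_r(u)\,R_{n+1}(z,z_1)=\big(\pi_\infty+O(s^{-c})\big)R_{n+1}(z,z_1).
\]
We sum the errors with the weights $f_1(x_1)|\beta_r(u;v)|$. By Lemma~\ref{two}, the result is $\prec(s^{-1/64}+s^{-\theta/2})S_{n+1}+s'S^*_{n+2}$. The sum over $e$ gives $K=2d\gamma\pi_\infty$.
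\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Use (\ref{duh}) with $b_i=q_s(\cdot-z_i)$, $t'=t+s$ and $r=s$. As in Lemma~\ref{flat}, the term with $V_n$ is $O(s^{-1/2}S_n)$. By (\ref{Ta}), we may replace each $T_{r'}b_i$ by the regular vector $q_{r'}*b_i$. This costs $O(s^{-1/2}S_n)$ in the first term and $O(s^{1/2}S_{n+1})$ in the integral. The test kernel is now diagonal. So Lemma~\ref{rep} turns the term with $B_n$ into $-sK\sum_iR_{n+1}(z,z_i)$, up to $O(\mathrm{Err})$. Finally, Lemma~\ref{flat} and (\ref{self}) convert all three terms into moments of $\varrho$.
\end{proof}

\section{The Decay in Dimensions Three and Higher}\label{S5}
\subsection{The a priori bounds}

From now on, $X\prec Y$ means that $X\le C_\alpha t^\alpha Y$ for every $\alpha>0$ and all large $t$. We abbreviate $M_n(t)=\E\varrho_t(0)^n$. For $r\ge s$ we have $G_r\le CG_r*q_s$, since $q_s$ has half of its mass within distance $Cs^{1/2}$ of the origin. Theorem~\ref{dom}, translation invariance and Minkowski's inequality thus give
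\begin{equation}\label{cmp}
\|k^{(n)}_t\|_\infty\prec\E\big(G_{t-t'}*\eta_{t'}(0)\big)^n\le CM_n(t'),\qquad0\le t'\le t-s .
\end{equation}

\begin{lemma}\label{apriori}
For every $n$ one has $\|k_t^{(n)}\|_\infty\prec t^{-n}$. Moreover, $\|k_{t'}^{(n)}\|_\infty\prec t^{1-n}\rho(t)$ uniformly for $|t'-t|\le t^{0.98}$.
\end{lemma}
\begin{proof}
{\it Some power decay.} Let $T$ be large and $s=T^{1/10}$. By (\ref{loss}), $\int_0^\infty P_1<\infty$. So $[T/2,T]$ contains a window $[t-2s',t+s]$ over which $\int P_1\le Cs'/T$. Since $P_1$ is Lipschitz, it is at most $C(s'/T)^{1/2}$ there. Also $R_2(0,0)\ge\rho(T)^2-Cs^{-d/2}$. Lemma~\ref{rep} with $n=1$ and (\ref{star}) now give
\[
\rho(T)^2\le Cs^{-c}+Cs^{1+2\theta}(s'/T)^{1/4}\le CT^{-c}.
\]

Apply the first inequality in (\ref{cmp}) with $t'=T=t^{1/4}$, and expand the power as a sum over $n$-tuples. Link two points of a tuple if their distance is at most a large multiple of $T$. By Proposition~\ref{LR}(i), a tuple with $j$ components is occupied with probability at most $\rho(T)^j+Ce^{-T}$. Such tuples have total weight at most $C(T^dt^{-d/2})^{n-j}$. Thus, for some $\xi>0$,
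\begin{equation}\label{xi}
\|k_t^{(n)}\|_\infty\prec t^{-\xi n}\quad\text{for all }n .
\end{equation}

{\it Improvement of the exponent.} Assume (\ref{xi}) with $\xi<1$. We prove it with $\xi'=\min(1,1.03\,\xi)$, so that finitely many repetitions give $\xi=1$. Take $s=t^{0.94\xi}$. Then
\[
s^{-1.1}\le t^{-\xi'},\qquad s^{1+2\theta}\le t^{\xi-c}.
\]
Let $\lambda_n$ be the supremum of the $\lambda$ with $\|k_t^{(n)}\|_\infty\prec t^{-\lambda}$. By Proposition~\ref{LR}(ii), $\lambda_1$ is finite. By (\ref{self}) and (\ref{xi}), $M_n(t')\prec t^{-\xi n}$ for all $n$ and $t'\in[t/4,t]$. Markov's inequality with high moments then gives, for all $n$ and $j$,
\begin{equation}\label{hold}
M_{n+1}(t')\prec t^{-\xi}M_n(t')+t^{-j}.
\end{equation}

We show by induction that $\lambda_n\ge\lambda_1+\xi'(n-1)$. Suppose that this holds up to order $n$, but that $\lambda_{n+1}<\lambda:=\lambda_1+\xi'n$. Then (\ref{self}) gives $M_n\prec t^{-\lambda+\xi'}$ and $M_{n+1}\prec t^{-\lambda_{n+1}}$. Hence $\lambda_{n+2}\ge\lambda_{n+1}+\xi$, by (\ref{hold}) and (\ref{cmp}). In Theorem~\ref{step} we therefore have
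\[
s^{-1}\mathrm{Err}\prec t^{-\lambda}+t^{-\lambda_{n+1}-c}.
\]
By Jensen's inequality, $\E(q_s*\varrho_{t'}(0))^n\le M_n(t')$. So
\[
snKM_{n+1}(t')\le M_n(t')-M_n(t'+s)+C\,\mathrm{Err}.
\]
Sum this over a grid of mesh $s$ in $[t/4,t/2]$. At some point $t'$ of the grid,
\begin{equation}\label{best}
M_{n+1}(t')\prec t^{-\lambda}+t^{-\lambda_{n+1}-c}.
\end{equation}
In view of (\ref{cmp}), this contradicts $\lambda_{n+1}<\lambda$, and the induction is complete. In particular, $\rho(t)^2\le M_2(t)\prec t^{-\lambda_1-\xi'}$. Thus $\lambda_1\ge\xi'$, and $\lambda_n\ge\xi'n$ for all $n$.

{\it The relative bound.} With $\xi=1$, the estimates (\ref{cmp}) and (\ref{hold}) and Proposition~\ref{LR}(ii) give
\[
\|k_t^{(n)}\|_\infty\prec t^{1-n}\rho(t-t^{0.94}).
\]
It remains to show that $\rho(t-L)\le2\rho(t)$ for $L=t^{0.99}$ and large $t$. By (\ref{loss}) and the last bound with $n=2$,
\[
\rho(t'-L)-\rho(t')\le t^{-1/200}\rho(t'-2L),\qquad t'\in[t/2,t].
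\]
If $\rho(t'-L)>2\rho(t')$, it follows that $\rho(t'-2L)\ge\frac12t^{1/200}\rho(t'-L)$. Starting from $t'=t$ and repeating this $200d+1$ times, we would get a density larger than one, by Proposition~\ref{LR}(ii).
\end{proof}

\subsection{The main statement}

\begin{theorem}\label{three}
Let $d\ge3$. Then $Kt\rho(t)\to1$ as $t\to\infty$. More generally, for every $n$ and $\delta>0$, one has $(Kt)^nk_t^{(n)}(x)\to1$ uniformly over tuples with mutual distances at least $t^\delta$. The configuration $\eta_t$, contracted by the factor $(Kt)^{1/d}$, converges in law to the Poisson process of unit intensity on $\mathbb R^d$.
\end{theorem}

The rescaled local density approximately solves a logistic equation in logarithmic time, with equilibria $0$ and $1$. The main point is to exclude a mixture of the two, that is, the presence of large empty regions.

\begin{proof}
In each dyadic block $[T,2T]$ take $s=T/\lceil T^{0.06}\rceil$, and let $t$ run over the grid $T,T+s,\dots,2T$. Put
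\[
\tau=s/t,\qquad w_t=Kt\varrho_t,\qquad\mu_n=\E w_t(0)^n .
\]
A superscript $+$ denotes the value at $t+s$. By Lemma~\ref{apriori}, $t^nS_n\prec\mu_1\prec1$, and hence $t^n\mathrm{Err}\le C\tau t^{-c}\mu_1$.

By Lemma~\ref{flat} and (\ref{self}), replacing $q_s$ by another regular vector changes any fixed moment of $w_t$ by $O(t^{-c}\mu_1)$. This applies to $q_s*q_s$, and to the change of $s$ between two blocks. Theorem~\ref{step} therefore shows that, for every polynomial $\Psi$ in finitely many variables $w(z_i)$,
\begin{equation}\label{logi}
\E\Psi(w_{t+s})=\E\Psi(q_s*w_t)+\tau\sum_i\E\big[w_t(z_i)(1-w_t(z_i))\,\partial_i\Psi(w_t)\big]+O(\tau t^{-c}\mu_1),
\end{equation}
uniformly in the sites $z_i$. Along the grid, $\sum\tau=\infty$. On the other hand, the sum of $\tau t^{-c}$ over $t\ge t_0$ is $O(t_0^{-c})$, and so is the sum of $T^{-c}$ over the blocks with $T\ge t_0$.

{\it The lower bound.} By (\ref{logi}) and Jensen's inequality,
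\begin{equation}\label{mu}
\mu_n^+\le\mu_n+n\tau(\mu_n-\mu_{n+1})+O(\tau t^{-c}\mu_1),
\end{equation}
with equality for $n=1$. Let $\Theta=\mu_2/\mu_1$, so that $\Theta\prec1$ and $\mu_3/\mu_1\ge\Theta^2$. The cases $n=1,2$ of (\ref{mu}) give
\[
\Theta^+\le\Theta+\tau\Theta(1-\Theta)+C\tau t^{-c}\le\Theta+\tau(1-\Theta)+C\tau t^{-c}.
\]
Thus $t\max(\Theta-1,0)$ increases by at most $Cst^{-c}$ in each step, and by at most $CT^{1-c}$ between blocks. It follows that $\Theta\le1+Ct^{-c}$. Then $\mu_1^+\ge\mu_1(1-C\tau t^{-c})$, and so
\begin{equation}\label{low}
\liminf\mu_1>0 .
\end{equation}
Also $\mu_1\le\Theta\le C$. Since $\mu_{n+1}\ge\mu_n^{1+1/n}$, the inequality (\ref{mu}) shows that each $\mu_n$ is bounded.

{\it The two equilibria.} Write $w=w_t(0)$ and $\mathcal V_t=\E(1-w)^2$. By (\ref{logi}) and Jensen's inequality,
\[
\mathcal V^+\le\mathcal V-2\tau\,\E w(1-w)^2+C\tau t^{-c}.
\]
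Hence $\mathcal V_t$ has a limit $\mathcal V_\infty$, and $\E w(1-w)^2\to0$ along some sequence of times $t_j\to\infty$. Along this sequence $\mu_2-\mu_1\to0$, by the Cauchy--Schwarz inequality. So (\ref{low}) gives $\mathcal V_\infty<1$. Moreover, $(1-w)^4\ge(1-w)^2-2w(1-w)^2$, whence
\begin{equation}\label{four}
\liminf_j\E(1-w_{t_j}(0))^4\ge\mathcal V_\infty .
\end{equation}

{\it Exclusion of empty regions.} Let $\Upsilon_t(z)=\E(1-w_t(0))^2(1-w_t(z))^2$. For this polynomial the middle term in (\ref{logi}) is non-positive. So Jensen's inequality gives
\[
\Upsilon^+\le q_s*q_s*\Upsilon+C\tau t^{-c}.
\]
Iterating from a fixed grid time $t_0$, we get
\[
\Upsilon_t(0)\le\sum_z\nu_t(z)\Upsilon_{t_0}(z)+Ct_0^{-c},
\]
where $\nu_t$ is a probability vector and $\|\nu_t\|_\infty\to0$ as $t\to\infty$. By Proposition~\ref{LR}(i), $\Upsilon_{t_0}(z)\to\mathcal V_{t_0}^2$ as $|z|\to\infty$. Let first $t\to\infty$ and then $t_0\to\infty$. With (\ref{four}) this gives $\mathcal V_\infty\le\mathcal V_\infty^2$, and therefore $\mathcal V_\infty=0$.

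Thus $w_t(0)\to1$ in $L^2$, and hence in every $L^n$. In particular, $Kt\rho(t)\to1$ along the grid, and by monotonicity along all times. By H\"older's inequality, $\E\prod_iw_t(x_i)\to1$ uniformly in $x$. Lemma~\ref{flat}, applied once to $\otimes_iE_{x_ix_i}$ and once to $\otimes_iq_s(\cdot-x_i)$, now gives the statement on $k_t^{(n)}$, also between grid times.

Finally, take $\delta<1/d$. By Lemma~\ref{apriori}, tuples with two points within distance $t^\delta$ contribute $\prec t^{\delta d-1}$ to the factorial moments of the contracted configuration in bounded boxes. So these moments converge to those of the Poisson process, which proves the last assertion.
\end{proof}

\section{The Decay in Dimension One}\label{S6}
\subsection{Setting}

Let $d=1$, $P_2(t)=k_t^{(2)}(0,2)$ and $P_*=P_1+P_2$. Evaluate Lemma~\ref{obs} in the functional $\Gamma_0$ and use (\ref{hier}) and (\ref{CS}). This gives
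\[
P_2\le\frac d{dt}\Gamma_0(O)+C\delta^{-3}P_1+C\delta\rho+C\delta^{-1}(P_1\rho)^{1/2},\qquad|\Gamma_0(O)|\le C\rho/\delta .
\]
By translation invariance, $k_t^{(1)}$ commutes with $h$. Hence
\[
\frac d{dt}k^{(1)}_t(0;2)=-\kappa k^{(1)}_t(0;2)+O\big((P_1\rho)^{1/2}\big).
\]
With $\delta=t^{-1/4}$ and (\ref{loss}) we obtain, for $t>1$,
\begin{equation}\label{ints}
\int_t^{2t}P_1\le C\rho(t),\quad\int_t^{2t}P_*\le Ct^{3/4}\rho(t),\quad\int_t^{2t}|k^{(1)}(0;2)|\le Ct^{1/2}\rho(t).
\end{equation}

Introduce the operators
\[
Q_x=\prod_{y\le x}(1-2N_y),\quad X_x=a_x^*a_{x+1}+a_{x+1}^*a_x,\quad Z_{x,y}=a_x^*a_y-a_y^*a_x .
\]
The strings $Q_x$ are defined on a finite chain. Each expression which we evaluate in $\omega_t$ contains two strings, and is thus an absolutely convergent sum of local observables. So our estimates pass to the infinite chain.

For $r\ge1$ let $f(x)=(4\pi Dr)^{-1/2}e^{-x^2/4Dr}$ and $\varepsilon=r^{-1/2}$. Set $Y=Y_0+Y_1+Y_2$, where
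\begin{gather*}
Y_0=\sum_xf(x)Q_x,\qquad Y_1=\frac{2iJ}\kappa\sum_xf(x)X_xQ_x,\\
Y_2=-\frac D\kappa\sum_x\big(f(x)-f(x-1)\big)Z_{x-1,x+1}Q_{x-1}.
\end{gather*}
These operators are self-adjoint and uniformly bounded, and
\begin{equation}\label{YY}
\omega_t(Y^2)=\omega_t(Y_0^2)+O(\rho(t)^{1/2}).
\end{equation}

\subsection{The statement}

\begin{theorem}\label{one}
Let $d=1$. Then $(8\pi Dt)^{1/2}\rho(t)\to1$ as $t\to\infty$.
\end{theorem}

The operator $Y_0$ is a smoothed parity, and $Y_1,Y_2$ are its correctors. The mean square of $Y$ grows at a rate proportional to the density. This leads to an Abel integral equation for $\rho$.

\begin{lemma}\label{abel}
Let $r$ depend on $t$ with $dr/dt=-1$. Then
\[
\frac d{dt}\omega_t(Y^2)=\frac{8D\rho}{(8\pi Dr)^{1/2}}+O\Big((P_1P_*)^{1/2}+\varepsilon(\rho P_*)^{1/2}+\varepsilon|k^{(1)}_t(0;2)|+\varepsilon^2\rho^{1/2}+\varepsilon^4\Big).
\]
\end{lemma}
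\begin{proof}
We have
\begin{equation}\label{carre}
\cL(Y^2)=Y\cL Y+(\cL Y)Y+\kappa\sum_x|[N_x,Y]|^2+\gamma\sum_x|[a_xa_{x+1},Y]|^2,
\end{equation}
where $|F|^2=F^*F$. Dephasing annihilates $Y_0$ and multiplies $Y_1$ and $Y_2$ by $-\kappa$. The string $Q_x$ anticommutes with $X_x$ and commutes with the other $X_y$. Also $[X_{x-1},X_x]=Z_{x-1,x+1}$ and $-2X_x^2Q_x=\Delta Q_x-4N_xN_{x+1}Q_{x-1}$. These relations give $i[H_0,Y_0]=\kappa Y_1$ and
\[
i[H_0,Y_1]=D\sum_x\Delta f(x)Q_x+\kappa Y_2+D\sum_xf(x)\big(2Z_{x-1,x+1}N_x-4N_xN_{x+1}\big)Q_{x-1}.
\]
With $\Xi_x=Z_{x-2,x+1}Q_{x-3}-Z_{x-1,x}Q_{x-2}$ one also finds
\[
[H_0,Z_{x-1,x+1}Q_{x-1}]=J(\Xi_x-\Xi_{x+1})-2JN_{x-1}\big(Z_{x-2,x+1}Q_{x-3}+Z_{x,x+1}Q_{x-1}\big).
\]
The loss sends $Q_x$ to $-2\gamma N_xN_{x+1}Q_x$. The loss and the interaction multiply the two monomials of $X_xQ_x$ by linear combinations of $N_{x-1}$ and $N_{x+2}$. Each term which they produce from $Y_2$ has a factor $N_yN_{y+1}$ on the left or on the right.

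After a summation by parts in the terms with $\Xi_x$, the operator $(\cL+\partial_t)Y$ is therefore a sum of four parts. In the following list, the weight of a part is the sum of the moduli of its coefficients.
\begin{enumerate}
\item[(a)] The part $\sum_x(D\Delta f-\partial_rf)(x)Q_x$, of weight $O(\varepsilon^4)$.
\item[(b)] Terms $a_x^*a_y$ times a string, of weight $O(\varepsilon^2)$.
\item[(c)] Terms $R=\Pi R\Pi'$ of weight $O(1)$. Here $\Pi$ and $\Pi'$ are products of nearby operators $N_x$. Both have expectation at most $P_*$, and one has expectation at most $P_1$.
\item[(d)] Terms $R=\Pi R\Pi'$ of weight $O(\varepsilon)$, with local diagonal projections which vanish on the empty configuration. One has expectation at most $P_1$, and the other at most $C\rho$.
\end{enumerate}
By the Cauchy--Schwarz inequality, (a) and (b) contribute $O(\varepsilon^4+\varepsilon^2\rho^{1/2})$ to $\omega_t(Y(\cL+\partial_t)Y)$. In (c) and (d) we commute $\Pi$ through $Y$. The commutator has norm $O(\varepsilon)$, and its range consists of configurations with a particle nearby. Hence
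\[
|\omega_t(YR)|\le C\big(\omega_t(\Pi)\omega_t(\Pi')\big)^{1/2}+C\varepsilon\big(\rho\,\omega_t(\Pi')\big)^{1/2}.
\]
So (c) and (d) are within the stated error.

It remains to treat the sums in (\ref{carre}). The commutator $[N_x,Y_1]$ has two terms, with coefficients $f(x)$ and $f(x-1)$. Their squares are $4J^2\kappa^{-2}f(x)^2X_x^2$ and $4J^2\kappa^{-2}f(x-1)^2X_{x-1}^2$, and $\omega_t(X_x^2)=2\rho-2P_1$. The cross terms are combinations of $a_{x-1}^*a_{x+1}$, $a_{x-1}^*a_{x+1}N_x$ and their adjoints. The terms which involve $Y_2$ add up to $O(\varepsilon^2\rho)$. So the first sum has expectation
\[
8D\rho\sum_xf(x)^2+O\big(\varepsilon P_1+\varepsilon|k^{(1)}_t(0;2)|+\varepsilon^2\rho\big).
\]
Here $\sum_xf(x)^2=(8\pi Dr)^{-1/2}+O(\varepsilon^2)$. Each term of $[a_xa_{x+1},Y_0+Y_1]$ removes two particles at distance at most two. So the second sum has expectation $O(\varepsilon P_*+\varepsilon^3\rho)$. Since $P_*\le2\rho$, the lemma follows.
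\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Integrate Lemma~\ref{abel} over $t'\in[t,2t]$ with $r=3t-t'$. Since $Y$ is bounded, (\ref{ints}) gives
\[
t^{1/2}\rho(2t)\le C+Ct^{3/8}\rho(t).
\]
Hence $\rho(t)\le Ct^{-1/2}$.

Now fix $t_0>1$ and $\delta\in(0,1)$, and integrate over $t'\in[t_0,t]$ with $r=\delta^2t+t-t'$. Apply (\ref{ints}) on dyadic intervals. The first error term in Lemma~\ref{abel} gives $O(t_0^{-1/8})$, and the others tend to zero as $t\to\infty$.

At the upper end, $0\le1-\omega_t(Q_xQ_y)\le2\rho(t)|x-y|$, so that $\omega_t(Y_0^2)=1+O(\delta)+o(1)$. At the lower end, $\omega_{t_0}(Y_0^2)\to0$ as $t\to\infty$. This follows from Proposition~\ref{LR}(iii), because $-1\le1-2p<1$ and $\|\nabla f\|_1\to0$. Together with (\ref{YY}), this yields
\[
8D\int_{t_0}^t\frac{\rho(t')\,dt'}{(8\pi D(\delta^2t+t-t'))^{1/2}}=1+O(\delta+t_0^{-1/8})+o(1).
\]
Since $\rho(t')\le Ct'^{-1/2}$, replacing $t_0$ and $\delta$ by zero changes the left side by $O(\delta)+o(1)$. As $t_0$ and $\delta$ are arbitrary,
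\[
I(t):=\int_0^t\rho(t')(t-t')^{-1/2}\,dt'\longrightarrow(\pi/8D)^{1/2}.
\]
Consequently
\[
\int_0^t\rho(t')\,dt'=\frac1\pi\int_0^tI(t')(t-t')^{-1/2}\,dt'\sim\frac{2t^{1/2}}{(8\pi D)^{1/2}} .
\]
The function $\rho$ is monotone, so this asymptotic relation may be differentiated.
\end{proof}

\section{Concluding Remarks}\label{S7}

The amplitude in Theorem~\ref{one} is that of classical annihilating walks with diffusion coefficient $D$. It does not depend on $\gamma$, $U$ or $p$. For the same initial states and $\kappa=0$, the weak-loss equations of \cite{PCGL} give the law $1/t$. Our result shows that this is not the long-time law at any positive dephasing rate, however weak the loss is. By the Jordan--Wigner transformation, Theorem~\ref{one} also covers hard-core bosons, that is, the XXZ chain with dephasing and pair loss.

In Theorem~\ref{three}, quantum effects survive only in the constant $K$, which is determined by the two-particle evolution. The theorem thus justifies for this model, at all values of the rates, a two-particle closure of the kind used in \cite{Su}.

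Two cases are not settled here. For $d=2$ one expects $\rho(t)\sim(8\pi Dt)^{-1}\log t$. Theorem~\ref{dom} holds in this dimension, but Section~\ref{S4} relies on transience. For $\kappa=0$ the motion is not diffusive and our correctors do not exist, so the predictions of \cite{HM,PCGL} for that case remain unproved at fixed loss rate.

\appendix
\section{Proof of Lemma~\ref{free}}

Let $\mathcal U_\tau=e^{i\tau h}$. Its symbol is smooth, so
\[
\sum_x(1+|x|)|\mathcal U_\tau(x;0)|\le C(1+\tau)^C,\qquad\sum_x|x|^2|\mathcal U_\tau(x;0)|^2\le C\tau^2 .
\]
Take a Poisson process of intensity $\kappa$ on $[0,r]$. Then $T_rb$ is the expectation of the kernel obtained by conjugating $b$ with $\mathcal U_\tau$ over each gap $\tau$, and passing to the diagonal at each Poisson point.

Suppose that there is at least one point. The first gap $\tau$ turns $E_{xy}$ into the function $\mu(z)=\mathcal U_\tau(z;x)\overline{\mathcal U_\tau(z;y)}$, for which
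\[
\sum_z\mu(z)=\delta_{xy},\qquad\sum_z(1+|z-x|+|z-y|)|\mu(z)|\le C(1+\tau).
\]
Each inner gap $\tau_i$ convolves this function with the symmetric probability vector $|\mathcal U_{\tau_i}(\cdot\,;0)|^2$. Let $\varpi$ be the convolution of these vectors, with $\varpi=\delta_0$ if there are no inner gaps. Let $q_r$ be the expectation of $\varpi$. The second moment of $\varpi$ is at most $C\sum\tau_i^2$, whose expectation is at most $Cr$. The first and the last gaps have bounded moments of all orders. This proves (\ref{Tc}) and the moment bound on $q_r$.

For $x\in\{0,1\}^d$ one has $\mathcal U_\tau(x;0)=(iJ\tau)^{|x|}(1+O(\tau))$. So, for $\tau$ in some fixed interval, $|\mathcal U_\tau(\cdot\,;0)|^2$ dominates a fixed multiple of the uniform law on $\{0,1\}^d$. Outside an event of probability $Ce^{-cr}$, at least $cr$ inner gaps lie in this interval. Then $\varpi$ is a mixture of convolutions which, except for a part of mass $Ce^{-cr}$, have as a factor a product of $d$ binomial laws with at least $cr$ trials. Hence
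\[
\|\varpi\|_\infty\le C(1+r)^{-d/2},\qquad\|\nabla\varpi\|_1\le C(1+r)^{-1/2}.
\]
On the exceptional event, all the norms in question are at most $C(1+r)^C$, so its contribution is negligible. This gives the remaining bounds on $q_r$. Moreover,
\[
\|\varpi*\mu-\delta_{xy}\varpi(\cdot-x)\|_1\le C(1+\tau)\|\nabla\varpi\|_1 .
\]

Finally, let $\tau'$ be the last gap and $f=\varpi*\mu$. By unitarity,
\[
(\mathcal U_{\tau'}f\,\mathcal U_{\tau'}^*-f)(x';y')=\sum_z\mathcal U_{\tau'}(x';z)\big(f(z)-f(x')\big)\overline{\mathcal U_{\tau'}(y';z)} .
\]
The norm $\|\cdot\|_1$ of this kernel is at most $C(1+\tau')^C\|\nabla f\|_1$. The row and column sums of $\mathcal U_{\tau'}f\,\mathcal U_{\tau'}^*$ are at most $C(1+\tau')^C\|f\|_\infty$. Taking expectations, we obtain (\ref{Ta}) and (\ref{Tb}).\qed

\end{document}
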